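\documentclass[preprintnumbers,nofootinbib,11pt]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stationary black holes with mimetic hair in $(2+1)$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known stationary solutions of three dimensional mimetic gravity in which the mimetic field gravitates have no regular horizon, and it has been argued that the mimetic constraint must be changed to allow one. We show that no change is needed. When the theory is coupled to a Maxwell field, a stationary, circularly symmetric anti-de Sitter (AdS) black hole has gravitating mimetic hair if and only if its azimuthal electric field is nonzero. We prove the existence of a five-parameter family of such black holes, with charge, angular momentum and an analytic event horizon. We classify all nonextremal ones that have a single-valued mimetic field and a circumference increasing outward at the horizon, and we construct extremal ones. The earlier static solutions with $0<b<1$, which are naked singularities, arise as limits of the new black holes.
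\end{abstract}

\maketitle

\section{Introduction}

Whether a field can be supported outside a stationary horizon is a basic question for any theory of gravity. Three dimensions are a good place to ask it, since they admit the BTZ black hole \cite{BTZ} and its charged and rotating extension \cite{MTZ}, while the field equations remain tractable. The stationary Einstein-Maxwell solutions have been studied in detail \cite{Clement,Garcia}. An azimuthal electric field has been considered both as a source of static metrics \cite{Cataldo} and as a test field carrying energy through the BTZ horizon \cite{JR}.

Mimetic gravity \cite{CM} adds to general relativity a scalar $\phi$ whose gradient has unit norm (see \cite{Review} for a review). The constraint is imposed by a multiplier $\lambda$, and the stress tensor of the scalar is proportional to $\lambda$. Solutions with $\lambda=0$ have the metrics of general relativity and are called stealth solutions. We use the word \emph{hair} only when $\lambda\not\equiv0$.

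Sheykhi \cite{Sheykhi} found three families of solutions of this theory in $(2+1)$-dimensions, namely static, charged and rotating ones, and interpreted them as black holes. They have $\phi=\phi(r)$. Nojiri and Nashed \cite{NN} pointed out that such a field cannot satisfy the constraint on both sides of a horizon, and they modified the constraint. The same difficulty occurs in four dimensions. There the static solutions with hair have naked singularities, and the black hole of \cite{GAKF} is obtained by gluing regions with opposite signs in the constraint. A scalar linear in time, as used in other theories \cite{Mukohyama,BC}, can be regular on the horizon. However, it carries an energy flux, and for the usual static sources this forces $\lambda=0$ \cite{GAKF,Fragility}. Black holes with $\lambda\neq0$ have also been obtained by replacing the mimetic scalar with a gauge field \cite{GJP}.

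To our knowledge, no stationary black hole with hair and a regular horizon is known for the action of \cite{Sheykhi}. In this paper we construct such black holes by balancing the flux of the mimetic field against the Poynting flux of an azimuthal electric field. We prove that, with circular symmetry, there is no other way to support hair. We then determine every solution with hair near a nondegenerate horizon, and show that an explicit range of them extends to AdS infinity without singularities or closed causal curves. This gives a five-parameter family with both charge and rotation. The solutions are not in closed form. They are defined by convergent series at the horizon and continued by ordinary differential equations, and all their stated properties are proved analytically.

In Sec.~\ref{Field} we reduce the field equations, derive the criterion for hair and apply it to the solutions of \cite{Sheykhi}. The general family is constructed in Sec.~\ref{Charged}. In Sec.~\ref{Rot} we treat rotating black holes with a single-valued mimetic field, including extremal ones. In Sec.~\ref{Static} we recover static solutions of \cite{Sheykhi} as limits. Section~\ref{Sum} contains a summary.

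\section{Field equations and horizon conditions}\label{Field}

The action is
\begin{equation}
S=\int d^3x\sqrt{-g}\left[R-\lambda\left(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\epsilon\right)+\frac{2}{l^2}-F_{\mu\nu}F^{\mu\nu}\right],\qquad\epsilon=\pm1 .
\end{equation}
The signature is $(-,+,+)$, and the sign of $\lambda$ is chosen so that the field equations are those of \cite{Sheykhi}. The Maxwell equations allow us to write locally $F=\star d\chi$, and the Maxwell stress tensor becomes $2\partial_\mu\chi\partial_\nu\chi-g_{\mu\nu}(\nabla\chi)^2$. The field equations are then
\begin{gather}
R_{\mu\nu}=\lambda\,\partial_\mu\phi\,\partial_\nu\phi+2\,\partial_\mu\chi\,\partial_\nu\chi-\left(\frac{2}{l^2}+\epsilon\lambda\right)g_{\mu\nu},\label{Ein}\\
\nabla_\mu(\lambda\nabla^\mu\phi)=0,\qquad\Box\chi=0,\qquad(\nabla\phi)^2=\epsilon .\label{Mat}
\end{gather}

We assume that $g$, $\lambda$, $F$ and $d\phi$ are smooth and invariant under translations of $x^a=(t,\varphi)$, where $\varphi$ has period $2\pi$. Outside a black hole the orbits of these translations are timelike. The general configuration can be written as
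\begin{equation}\label{metric}
ds^2=h_{ab}(\sigma)\,dx^adx^b+\frac{d\sigma^2}{Z},\qquad Z=-\det h>0,
\end{equation}
\begin{equation}
d\phi=p_a\,dx^a+\Sigma\,\frac{d\sigma}{Z},\qquad d\chi=q_a\,dx^a+e\,\frac{d\sigma}{Z},
\end{equation}
with constant $p_a$ and $q_a$. The radial gauge is that of Cl\'ement \cite{Clement}. It has $\sqrt{-g}=1$, and for the BTZ metric $\sigma=r^2/2$ up to a constant. The exterior is $0<\sigma<\infty$. We call it asymptotically AdS if $h/\sigma$ tends to a Lorentzian form $h^\infty$ with $h^\infty_{\varphi\varphi}>0$.

Equations (\ref{Mat}) say that $e$ is constant and that
\begin{equation}\label{first}
\lambda\Sigma=-m,\qquad\Sigma^2=Z\left(\epsilon-h^{ab}p_ap_b\right),
\end{equation}
with $m$ constant. Up to orientation, $e=F_{t\varphi}$ is the azimuthal electric field and $Q=q_\varphi$ is the electric charge. Since $h^{ab}\to0$ at infinity, (\ref{first}) requires $\epsilon=+1$, which we take from now on.

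Let a dot denote $d/d\sigma$. The metric (\ref{metric}) has $R^a{}_b=-\frac12\frac{d}{d\sigma}(Zh^{-1}\dot h)^a{}_b$. Using $Zh^{-1}=-{\rm adj}\,h$, its curvature takes the form
\begin{equation}
R_{ab}=\tfrac12(\det\dot h)\,h_{ab}-\tfrac12Z\ddot h_{ab},\qquad R_{a\sigma}=0,\qquad G^\sigma{}_\sigma=-\tfrac14\det\dot h .
\end{equation}
Define the Killing vector $k^a=(q_\varphi,-q_t)$, for which $k^aq_a=0$, and its squared norm
\begin{equation}
X=h(k,k)=-Zh^{ab}q_aq_b .
\end{equation}
Then (\ref{Ein}) is equivalent to
\begin{gather}
m\,p_a=2e\,q_a,\label{flux}\\
-\det\dot h=4P,\qquad P=\frac1{l^2}+\frac{e^2+X-m\Sigma}{Z},\label{ham}\\
Z\ddot h_{ab}=\left(\frac4{l^2}+2\lambda-4P\right)h_{ab}-2\lambda p_ap_b-4q_aq_b .\label{evol}
\end{gather}
Equation (\ref{flux}) states that the total radial fluxes of energy and angular momentum vanish.

To describe a horizon, write $h=-(Z/r^2)dt^2+r^2(d\varphi+\omega dt)^2$ and introduce ingoing coordinates by $dv=dt+r\,d\sigma/Z$ and $d\tilde\varphi=d\varphi-\omega r\,d\sigma/Z$. This gives
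\begin{align}
ds^2&=-\frac{Z}{r^2}dv^2+\frac2r\,dv\,d\sigma+r^2(d\tilde\varphi+\omega\,dv)^2,\label{EF}\\
d\phi&=p_t\,dv+p_\varphi\,d\tilde\varphi+\frac{\Sigma-r(p_t-\omega p_\varphi)}{Z}\,d\sigma,\label{EFphi}\\
d\chi&=q_t\,dv+q_\varphi\,d\tilde\varphi+\frac{e-r(q_t-\omega q_\varphi)}{Z}\,d\sigma .\label{EFchi}
\end{align}
We call $\sigma=0$ a regular horizon if $Z(0)=0$, $r_h=r(0)>0$, and $\lambda$ and the fields (\ref{EF})--(\ref{EFchi}) are smooth there. Its generator is $\xi=\partial_t-\omega(0)\partial_\varphi$ and its surface gravity is $\kappa=\dot Z(0)/2r_h$. Regularity requires
\begin{equation}\label{reg}
\Sigma(0)=r_h\,\xi^ap_a,\qquad e=r_h\,\xi^aq_a .
\end{equation}
The second relation is the horizon Ohm law, known for test fields on the BTZ background \cite{JR}.

Suppose first that $e=0$. If $m\neq0$, then (\ref{flux}) gives $p_a=0$ and (\ref{reg}) gives $\Sigma(0)=0$, which contradicts $\lambda\Sigma=-m$. Hence $\lambda\Sigma=0$. Since $\Sigma^2/Z\to1$, the multiplier vanishes for large $\sigma$. Assume that it does not vanish in the whole exterior, and let $\sigma_1>0$ be the supremum of the open set where $\lambda\neq0$. On that set $\Sigma^2=0$, so $\Sigma^2$ vanishes to infinite order at $\sigma_1$. For $\sigma\geq\sigma_1$ the matrix $h$ solves the analytic system (\ref{evol}) with $\lambda=0$. By (\ref{first}), $\Sigma^2$ is then analytic on $[\sigma_1,\infty)$ and must vanish there identically, which is a contradiction. Thus $\lambda\equiv0$.

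Suppose next that $e\neq0$. Then (\ref{reg}) gives $q_a\neq0$, and (\ref{flux}) gives $m\neq0$. By reversing the signs of $\phi$ and $F$ if necessary, we may take $e,m>0$. Hence
\begin{equation}\label{cdef}
p_a=c\,q_a,\qquad c=\frac{2e}{m},\qquad\Sigma=\sqrt{Z+c^2X},\qquad\Sigma(0)=ce,\qquad\lambda(0)=-\frac{2}{c^2}.
\end{equation}
We have proved the following criterion. \emph{A stationary, circularly symmetric, asymptotically AdS solution with a regular horizon has mimetic hair if and only if $F_{t\varphi}\neq0$. In that case $\lambda<0$ throughout the exterior.}

All solutions of \cite{Sheykhi} have $e=0$, so none of those with hair has a regular horizon. This can be seen directly in the uncharged ones, which have $\sqrt Z=r\sqrt f\,g$ in the notation of that paper. Let $\rho$ be the signed proper distance from $r=r_+$, and put $b=2b_0Ml^2$ and $\gamma=\sqrt{1-J^2/M^2l^2}>0$. Then
\begin{equation}
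r\sqrt f\,g=\frac{Ml\gamma}{2}\left(\sinh\frac{2\rho}{l}+b\cosh\frac{2\rho}{l}+b\gamma\right),\qquad
R=-\frac{6}{l^2}+\frac{2b\gamma^2M}{l\,r\sqrt f\,g}.
\end{equation}
For $b\neq0$ the cylinder $r=r_+$ is timelike. If $|b|>1$, it is a throat joining two AdS ends. If $0<|b|<1$, the bracket vanishes at a finite $\rho$, where there is a naked curvature singularity with or without rotation.

\section{Charged mimetic black holes in 3D}\label{Charged}

We now take $e,c>0$ and construct the solutions. Define
\begin{equation}\label{defs}
Y=\Sigma^2=Z+c^2X,\qquad P_0=\frac1{l^2}-\frac1{c^2},\qquad w=\frac{X-e^2}{Z},\qquad u=\frac{\Sigma-ce}{Z}=\frac{1+c^2w}{\Sigma+ce}.
\end{equation}
Regarded as a function of $Z$ and $X$, the quantity $P$ and its partial derivatives are
\begin{equation}\label{P}
P=P_0+\frac{Zu^2}{c^2},\qquad P_X=\frac u\Sigma,\qquad P_Z=\frac{u(1-u\Sigma)}{c^2\Sigma}.
\end{equation}
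Equation (\ref{evol}) becomes
\begin{equation}\label{heq}
\ddot h_{ab}=4P_Z\,h_{ab}-4P_X\,q_aq_b .
\end{equation}
Contracting with $k^ak^b$, and differentiating $Z=-\det h$ twice with the help of (\ref{ham}), we obtain the closed system
\begin{align}
\ddot X&=4P_ZX,\label{Xeq}\\
\ddot Z&=8P+8ZP_Z+4XP_X=8P_0+\frac{4u}{c^2\Sigma}(Z+Y)=\frac8{l^2}-\frac{4m}{\Sigma}+\frac{4uX}{\Sigma}.\label{Zeq}
\end{align}
Differentiation shows that it has the first integral
\begin{equation}\label{I}
I=Z\dot X^2-X\dot X\dot Z+4PX^2 .
\end{equation}

Let $\kappa>0$ and choose corotating coordinates, so that $\xi=\partial_t$. By (\ref{reg}) and (\ref{ham}), the general horizon data are
\begin{equation}\label{data}
\begin{gathered}
h(0)={\rm diag}(0,r_h^2),\qquad q_a=\left(\frac e{r_h},Q\right),\\
\dot h_{tt}(0)=-\frac{2\kappa}{r_h},\qquad\dot h_{t\varphi}(0)=\frac{J}{r_h^2},\qquad\dot h_{\varphi\varphi}(0)=\frac{2r_h}{\kappa}\left(P_0-\frac{J^2}{4r_h^4}\right).
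\end{gathered}
\end{equation}
From now on $J=r_h^4\dot\omega(0)$ denotes the angular momentum of the horizon, normalized as for the BTZ metric. With $T=2\kappa Q+eJ/r_h^2$, these data give
\begin{equation}\label{data2}
Z(0)=0,\quad X(0)=e^2,\quad\dot Z(0)=2\kappa r_h,\quad\dot X(0)=\frac{4P_0e^2-T^2}{2\kappa r_h},\quad I=e^2T^2 .
\end{equation}

The right-hand sides of (\ref{Xeq}) and (\ref{Zeq}) are analytic in $Z$, $X$ and $w$, and
\begin{equation}
w(\sigma)=\frac{\int_0^1\dot X(s\sigma)\,ds}{\int_0^1\dot Z(s\sigma)\,ds}.
\end{equation}
They are therefore bounded and Lipschitz, in the supremum norm, as functionals of $(\dot Z,\dot X)$ near the constant values (\ref{data2}). After one integration the system is a contraction on $|\sigma|\leq\delta$ for small $\delta$. Applied to holomorphic functions on a disc, this gives an analytic solution. Applied to continuous functions on an interval, it gives uniqueness.

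We then define $h$ by the linear equation (\ref{heq}) with data (\ref{data}). The function $h(k,k)$ solves (\ref{Xeq}) with the data of $X$, so it equals $X$. The functions $\hat Z=-\det h$ and $H=-\det\dot h$ solve the linear system
\begin{equation}
\ddot{\hat Z}=2H+8P_Z\hat Z+4XP_X,\qquad\dot H=4P_Z\dot{\hat Z}+4P_X\dot X .
\end{equation}
The pair $(Z,4P)$ solves the same system with the same data. Hence $\hat Z=Z$ and $H=4P$, and all field equations hold with $\lambda=-m/\Sigma$.

To check regularity, put $B=q_t-\omega Q$, so that $X=r^2B^2-Q^2Z/r^2$. The coefficients of $d\sigma$ in (\ref{EFphi}) and (\ref{EFchi}) are
\begin{equation}\label{regcheck}
\frac{\Sigma-crB}{Z}=\frac{1-c^2Q^2/r^2}{\Sigma+crB},\qquad\frac{e-rB}{Z}=-\frac{w+Q^2/r^2}{e+rB}.
\end{equation}
Both are analytic at $\sigma=0$, where $rB=e$. Thus \emph{each set of data (\ref{data}) determines exactly one solution near the horizon, this solution is analytic across the horizon, and every nondegenerate regular horizon with hair arises in this way.} The constraint $(\nabla\phi)^2=1$ holds on both sides.

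We next show that the solution exists for all $\sigma>0$, with $\dot Z>0$ and $\dot Y>0$, under either of the conditions
\begin{align}
&{\rm(A)}\qquad c>l,\qquad c^2T^2<4\kappa^2r_h^2+4c^2e^2P_0,\\
&{\rm(B)}\qquad T=0,\qquad\kappa^2r_h^2>m^2l^2+4e^2 .
\end{align}
In both cases (\ref{data2}) gives $\dot Z(0)>0$ and $\dot Y(0)>0$. Consider the maximal interval on which these derivatives remain positive. On it $\Sigma>ce$ and $0<u<\Sigma/Z$. At a zero of $\dot Y$ we would have $\dot X=-\dot Z/c^2$, and hence
\begin{equation}\label{turn}
I=\frac{Y\dot Z^2}{c^4}+4PX^2 .
\end{equation}

In case (A), Eq.~(\ref{Zeq}) gives $\ddot Z\geq8P_0>0$, so $\dot Z^2\geq\dot Z(0)^2+16P_0Z$ and $\dot Z$ cannot vanish. The inequality $Y>c^2e^2$ gives $X>e^2-Z/c^2$, and therefore $X^2\geq2e^2X-e^4>e^4-2e^2Z/c^2$. Since $P\geq P_0$, Eq.~(\ref{turn}) would imply
\begin{equation}
I>\frac{e^2}{c^2}\dot Z(0)^2+4P_0e^4+\frac{8P_0e^2}{c^2}Z .
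\end{equation}
On the other hand, evaluating $I$ on the horizon gives
\begin{equation}
I=4P_0e^4+\frac{e^2}{c^2}\dot Z(0)\left[\dot Z(0)-\dot Y(0)\right]\leq4P_0e^4+\frac{e^2}{c^2}\dot Z(0)^2 .
\end{equation}
Hence $\dot Y$ cannot vanish.

In case (B) we have $I=0$. By (\ref{I}), a zero of $X$ would also be a zero of $\dot X$, and the linear equation (\ref{Xeq}) would give $X\equiv0$. Thus $X>0$ and $\Sigma>\sqrt Z$. The last form of (\ref{Zeq}) gives $\ddot Z\geq8/l^2-4m/\sqrt Z$, and so
\begin{equation}\label{Zb}
\dot Z^2\geq4\kappa^2r_h^2+\frac{16Z}{l^2}-16m\sqrt Z\geq4\kappa^2r_h^2-4m^2l^2>16e^2 .
\end{equation}
At a zero of $\dot Y$, Eq.~(\ref{turn}) reads $Y\dot Z^2=-4P(Y-Z)^2$, so $P<0$. By (\ref{P}) this implies $-P<1/c^2$ and $\Sigma-ce<\sqrt Z$, whence $0<Y-Z<2ce\Sigma$. It follows that $\dot Z^2<16e^2$, which contradicts (\ref{Zb}).

In both cases, the bound $0<u<\Sigma/Z$ gives
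\begin{equation}
\ddot Z\leq8P_0+\frac{4(Z+Y)}{c^2Z},\qquad\ddot Y-\ddot Z=4P_Z(Y-Z)\leq\frac{8Y}{c^2Z}.
\end{equation}
Away from $\sigma=0$ these upper bounds grow at most linearly in $Y$, while $\dot Z$ and $\dot Y$ are positive. Gronwall's inequality excludes blow-up at finite $\sigma$, so the solution is global.

We turn to the behavior at large $\sigma$, and write $C$ for positive constants. In case (A) we have $\ddot Z\geq8P_0$. In case (B) we have $Z\to\infty$ by (\ref{Zb}), so eventually $\ddot Z\geq4/l^2$. Thus $Z\geq C\sigma^2$. With $\theta=1-ce/\Sigma\in(0,1)$, Eq.~(\ref{P}) can be written as
\begin{equation}\label{Ptheta}
P_X=\frac\theta Z,\qquad P_Z=\frac{\theta}{Z^2}\left(\frac{e\Sigma}{c}-X\right).
\end{equation}
Where $X\leq0$ we have $\ddot X\leq0$. Where $X>0$ we have $e\Sigma/c-X\leq e\sqrt Z/c+e^2/4$. Hence $\ddot X\leq C\sigma^{-3}\max(X,0)$. Integrating twice and applying Gronwall's inequality to $\max(X,0)/\sigma$ gives $X\leq C\sigma$.

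A lower bound on $X$ is needed only in case (A). Let $\alpha=\max(-X,0)/Z$, which is less than $1/c^2$ because $Y>0$. Equations (\ref{Ptheta}) and (\ref{Zeq}) give $-\ddot X\leq4\theta\alpha/c^2+O(1/\sigma)$ and $\ddot Z\geq8P_0+4\theta/c^2$. Therefore
\begin{equation}
-\ddot X\leq\left[\frac{\alpha}{1+2c^2P_0}+O\!\left(\frac1\sigma\right)\right]\ddot Z .
\end{equation}
Two integrations yield $\limsup\alpha\leq(1+2c^2P_0)^{-1}\limsup\alpha$, so $\alpha\to0$. Then $P_Z=o(\sigma^{-2})$, and comparison of (\ref{Xeq}) with $\ddot y=\frac5{16}\sigma^{-2}y$ gives $X=O(\sigma^{5/4})$. Inserting this in (\ref{Ptheta}) gives $\ddot X=O(\sigma^{-3/2})$, and hence $X=O(\sigma)$.

In both cases we now have $P_Z=O(\sigma^{-3})$, $P_X=O(\sigma^{-2})$ and $P\to1/l^2$. Gronwall's inequality applied to (\ref{heq}) gives $h=O(\sigma)$, so $\ddot h=O(\sigma^{-2})$. Using (\ref{ham}), we conclude that
\begin{equation}\label{asym}
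\dot h=h^\infty+O(1/\sigma),\qquad h=\sigma h^\infty+O(\ln\sigma),\qquad\det h^\infty=-\frac4{l^2},\qquad\lambda=O(1/\sigma).
\end{equation}
The metric thus has the same logarithmic fall-off as the charged BTZ solution.

It remains to make sure that the angular circles are spacelike. Define
\begin{equation}
\Xi=\dot Z^2-16PZ,\qquad\Pi=X\dot Z-2Z\dot X .
\end{equation}
Equations (\ref{Zeq}), (\ref{I}) and (\ref{ham}) give, respectively,
\begin{equation}\label{cone}
\dot\Xi=8P_X\Pi,\qquad\Pi^2=X^2\Xi+4ZI,\qquad\det\left[\frac{d}{d\sigma}\frac{h}{\sqrt Z}\right]=\frac{\Xi}{4Z^2}.
\end{equation}
Both $\Xi$ and $\Pi$ are positive for small $\sigma>0$, and $\Xi$ increases while $\Pi>0$. Since $I\geq0$, a first zero of $\Pi$ would require $I=X=0$. This again gives $\dot X=0$ and $X\equiv0$, which is false. Hence $\Xi>0$ for all $\sigma>0$, and the derivative of $h/\sqrt Z$ is a definite quadratic form. It is negative definite, because $h_{\varphi\varphi}/\sqrt Z\to+\infty$ at the horizon. Consequently
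\begin{equation}\label{mono}
\frac{h}{\sqrt Z}>\frac l2\,h^\infty\qquad(0<\sigma<\infty)
\end{equation}
as quadratic forms. Moreover $h(\xi,\xi)/\sqrt Z$ decreases from zero, so $\xi$ is timelike in the exterior and at infinity. It follows that every Killing vector $\eta$ with $h^\infty(\eta,\eta)>0$ is spacelike in the exterior and on the horizon.

We take any such $\eta$ as the generator of rotations, with period $2\pi$. Up to sign, $\eta=a(\partial_\varphi+\beta\xi)$, where $a>0$ and $\beta$ ranges over a nonempty open interval. In the basis $(\xi/a,\eta)$ the horizon data again have the form (\ref{data}), with
\begin{equation}
r_h\to ar_h,\qquad\kappa\to\frac\kappa a,\qquad Q\to a\left(Q+\frac{\beta e}{r_h}\right),\qquad\frac J{r_h^2}\to\frac J{r_h^2}-\frac{2\beta\kappa}{r_h}.
\end{equation}
The quantities $c$, $e$, $T$ and $\kappa r_h$ do not change, and neither do conditions (A) and (B). A rescaling of time multiplies $e$, $T$ and $\kappa$ by a common factor. The three ratios $c/l$, $e/\kappa r_h$ and $T/\kappa r_h$, together with $a$ and $\beta$, therefore give five independent invariants $r_h$, $J$, $Q$, $e/\kappa$ and $c$.

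In the new basis $g^{tt}=-r^2/Z<0$, so the exterior contains no closed causal curves. The null curves $d\sigma/dv=Z/2r$, $d\tilde\varphi/dv=-\omega$ lead from every exterior point to infinity. On the null hypersurface $\sigma=0$ we have $\nabla\sigma=r_h\xi$, so future-directed causal curves cross it only inward. It is therefore the event horizon. The Ricci scalar is
\begin{equation}
R=-\frac6{l^2}+\frac{2m}{\Sigma}-2w .
\end{equation}
By (\ref{Ein}), the Kretschmann invariant $4R_{\mu\nu}R^{\mu\nu}-R^2$ is a polynomial in $\lambda$, $w$ and $\nabla\phi\cdot\nabla\chi=eu-cw$. These three functions are analytic for $\sigma\geq0$ and decay as $1/\sigma$. Both invariants are thus bounded, and tend to $-6/l^2$ and $12/l^4$, respectively.

This establishes our main result. \emph{For all data satisfying (A) or (B), and every $\eta$ with $h^\infty(\eta,\eta)>0$, the solution is a stationary, asymptotically AdS black hole with $\lambda<0$. The fields $g$, $\lambda$, $d\phi$ and $F$ are analytic in the exterior and across the future event horizon, and the exterior has no closed causal curves. Condition (A) gives a five-parameter family with charge and angular momentum.}

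\section{Rotating mimetic black holes in 3D}\label{Rot}

By (\ref{cdef}), the mimetic field increases by $2\pi cQ$ around the black hole. This is admissible if $\phi$ is regarded as an angle, since only $d\phi$ enters the action. If $\phi$ is required to be a real-valued function, a black hole with hair must have $Q=0$. In this case the result can be sharpened.

For $Q=0$ we have $k=-(e/r_h)\partial_\varphi$, $X=e^2r^2/r_h^2$ and $T=eJ/r_h^2$. Suppose that $\dot r(0)>0$, so that the circles just inside the horizon are trapped, as in the nonextremal BTZ black hole. By (\ref{data}), this is equivalent to
\begin{equation}\label{bound}
\frac{J^2}{4r_h^4}+\frac1{c^2}<\frac1{l^2}.
\end{equation}
Conversely, (\ref{bound}) gives $c>l$ and $T^2<4P_0e^2$. Hence (A) holds and $I\leq4P_0e^4$.

We must check that $\partial_\varphi$ itself is an admissible choice of $\eta$. The function $X$ increases initially. As long as $X>e^2$, Eq.~(\ref{I}) gives
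\begin{equation}\label{Xinc}
X\dot X\dot Z=Z\dot X^2+4PX^2-I\geq4P_0(X^2-e^4)>0 .
\end{equation}
So $X$ increases for all $\sigma$. Since $\dot Z=O(\sigma)$, we also have $\dot X/X\geq C/\sigma$ for large $\sigma$, and $X$ grows at least as a positive power of $\sigma$. By (\ref{asym}) this requires $h^\infty(k,k)>0$, as needed.

We obtain a complete classification. \emph{Consider the nonextremal, stationary, circularly symmetric AdS black holes with hair, single-valued $\phi$ and $\dot r(0)>0$. Up to the signs of $\phi$ and $F$, their exteriors are in one-to-one correspondence with the values $r_h>0$, $e/\kappa>0$, $c>0$ and $J$ that satisfy (\ref{bound}). In each of them the circumference increases monotonically from the horizon to infinity.} In terms of the multiplier, the bound reads $J^2/4r_h^4+|\lambda(0)|/2<1/l^2$. For $\lambda(0)\to0$ it reduces to the BTZ bound $|J|<2r_h^2/l$.

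There are also extremal black holes that saturate (\ref{bound}). Take $c>l$, $\kappa=Q=0$ and $|J|=2r_h^2\sqrt{P_0}$ in (\ref{data}), and replace the last condition there by $\dot h_{\varphi\varphi}(0)=0$. Then $-\det\dot h(0)=4P_0$, as required. Put
\begin{equation}
Z=\sigma^2z,\qquad X=e^2+\sigma^2x,\qquad s=\frac12\left(1+\frac{c^2x}{z}\right),\qquad D=\sigma\frac{d}{d\sigma}.
\end{equation}
Equations (\ref{Zeq}) and (\ref{Xeq}) become
\begin{equation}\label{ext}
\begin{aligned}
(D+1)(D+2)z&=8P_0+\frac{4s}{c^2}+O(\sigma^2),\\
(D+1)(D+2)x&=\frac{4s(1-s)}{c^4}+O(\sigma^2),
\end{aligned}
\end{equation}
with right-hand sides analytic in $(\sigma,z,x)$ for $z\neq0$ and small $\sigma$. At $\sigma=0$ these equations are consistent with the definition of $s$ if
\begin{equation}
s(1-s)=(2s-1)(2c^2P_0+s).
\end{equation}
The difference of the two sides changes sign between $s=1/2$ and $s=1$. There is therefore a root $s_0$ in this interval, and it gives $z(0)>0$ and $x(0)>0$.

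At this point the Jacobian of the right-hand sides of (\ref{ext}) with respect to $(z,x)$ has the eigenvalues $0$ and $-4(2s_0-1)/[c^2z(0)]<0$. Neither equals $(n+1)(n+2)$ for an integer $n\geq1$, so (\ref{ext}) determines a unique formal power series. We use the classical theorem that a formal power series solution of a system $\sigma\,dy/d\sigma=f(\sigma,y)$, with $f$ analytic near $(0,y(0))$, is convergent \cite{HS}. Applied to $y=(z,x,Dz,Dx)$, it gives an analytic solution. Since $w=x/z$ is analytic, the reconstruction of $h$ and the regularity check (\ref{regcheck}) are unchanged.

For small $\sigma>0$ we have $\dot Z,\dot X,\dot Y>0$, and $I=4P_0e^4$. These facts and $P_0>0$ are all that was used in case (A) to obtain (\ref{asym}), and in (\ref{Xinc}). Also $\Pi=e^2\dot Z+O(\sigma^3)>0$ for small $\sigma$, so $\Xi>0$ there by (\ref{cone}), and $h(\xi,\xi)/\sqrt Z=O(\sigma)$. The causal analysis therefore applies as well. Hence \emph{for every $c>l$ and $r_h>0$ there is an extremal rotating AdS black hole with hair, a single-valued mimetic field and an analytic horizon.}

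\section{Static mimetic black holes in 3D}\label{Static}

For $Q=J=0$ the matrix $h$ remains diagonal, and the metric is static:
\begin{equation}
ds^2=-N^2dt^2+d\rho^2+r^2d\varphi^2 .
\end{equation}
Here $\rho$ is the proper distance from the horizon. Under (A) or (B) we have $X>0$, because $I=0$. Since $h^\infty$ is diagonal and nondegenerate, $\partial_\varphi$ is an admissible choice of $\eta$. With a prime denoting $d/d\rho$, the $G^\varphi{}_\varphi$ equation and (\ref{ham}) read
\begin{align}
N''&=\frac N{l^2}+\frac{e^2(r^2-r_h^2)}{r_h^2r^2N},\label{Neq}\\
N'r'&=\frac{Nr}{l^2}+\frac{e^2(r-r_h)^2}{r_h^2\,rN}-\frac{mN}{E+\sqrt{E^2+N^2}},\label{req}
\end{align}
where $E=\partial_t\phi=2e^2/(mr_h)$. On the horizon, $N=r'=0$ and $N'=\kappa$.

We now let $e\to0$ with $\kappa$, $r_h$ and $m$ fixed, and with
\begin{equation}
b=\frac{ml}{\kappa r_h}\in(0,1).
\end{equation}
Condition (B) holds for small $e$, so this is a limit of black holes. Consider the bounds $\kappa/2\leq N'\leq2\kappa$ and $|r'|\leq4m/\kappa$, which hold near $\rho=0$. They imply $|r-r_h|/N\leq8m/\kappa^2$. Equations (\ref{Neq}) and (\ref{req}) then give $N'=\kappa+O(\rho)$ and $|N'r'|\leq m+O(\rho)$, uniformly for small $e$. These estimates improve the assumed bounds, which therefore persist on an interval $[0,\rho_1]$ independent of $e$.

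On this interval the terms proportional to $e^2$ tend uniformly to zero. The last fraction in (\ref{req}) is bounded by $m$ and tends to $m$ for each $\rho>0$. By dominated convergence and Gronwall's inequality, $(N,N',r)$ converges uniformly to the solution of $N''=N/l^2$ and $N'r'=Nr/l^2-m$, namely
\begin{equation}\label{limit}
N=\kappa l\sinh\frac\rho l,\qquad r=r_h\left(\cosh\frac\rho l-b\sinh\frac\rho l\right).
\end{equation}
For $\rho\geq\rho_1$ the equations are regular along (\ref{limit}) and depend continuously on $e$. The convergence is thus uniform on every bounded interval of $\rho$.

The radius in (\ref{limit}) has the minimum $r_+=r_h\sqrt{1-b^2}$. Outside this throat, after a rescaling of $t$, the limiting metric is
\begin{equation}
ds^2=-\frac1{l^2}\left(\sqrt{r^2-r_+^2}+br\right)^2dt^2+\frac{l^2dr^2}{r^2-r_+^2}+r^2d\varphi^2 .
\end{equation}
This is the static uncharged solution of \cite{Sheykhi}, with $M=r_+^2/l^2$ and the same constant $b$. Hence \emph{each of those solutions with $0<b<1$ is a limit of black holes with regular horizons.} An arbitrarily small azimuthal electric field replaces the naked singularity by a horizon. The singularity returns in the limit because $\lambda(0)=-m^2/2e^2$ diverges.

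\section{Summary}\label{Sum}

Three dimensional mimetic gravity with a Maxwell field has stationary black holes in which the mimetic field gravitates, with no modification of the constraint and no gluing. With circular symmetry, the hair is present exactly when there is an azimuthal electric field, whose energy flux it cancels. We determined all solutions with hair near a nondegenerate horizon, and proved that a five-parameter family of them are charged and rotating AdS black holes. For a single-valued mimetic field and a circumference increasing at the horizon, the inequality (\ref{bound}) is necessary and sufficient, and extremal black holes saturate it. The solutions with hair of \cite{Sheykhi} have no regular horizon, but the static uncharged ones with $0<b<1$ are limits of the new family.

Conditions (A) and (B) are sufficient, and we have not determined the full range of horizon data that reach infinity. The negative sign of $\lambda$ is forced by (\ref{cdef}), so the mimetic stress tensor violates the null energy condition. As for other scalars linear in time \cite{BC}, the matter fields are regular on the future horizon but not on the past one. The stability of these black holes and the global structure of their interiors remain open.

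\end{document}
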